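\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\newcommand{\R}{\mathbb{R}}
\newcommand{\el}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\pr}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}

\title{Propagation of smallness across rough interfaces for an elliptic PDE with piecewise Lipschitz coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a scalar elliptic equation in divergence form whose leading coefficients are Lipschitz on either side of an interface. H\"older propagation of smallness was known for $C^{1,1}$ interfaces. We prove it for $C^{1,\mathrm{Dini}}$ interfaces, with the same dependence on the geometry. For Lipschitz interfaces we obtain the modulus $\exp(-|\log\eta|^\theta)$, and for $C^1$ interfaces every $\theta<1$ is allowed. We then show that the H\"older estimate is false for $C^1$ interfaces in every dimension $n\ge3$, even for coefficients that are smooth on both sides.
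\end{abstract}

\section{Introduction}

A solution of an elliptic equation with Lipschitz leading coefficients that is bounded in a domain and of size $\eta$ on a ball has size at most $C\eta^\delta$ on any compact subset, see \cite{ARRV}. This paper asks how regular an interface must be for the same to hold when the coefficients jump across it.

C\^arstea and Wang \cite{CW} proved the H\"older estimate for $C^2$ interfaces, using the three-region inequality of \cite{FLVW}; see also \cite{DCR}. Francini, Vessella and Wang \cite{FVW} treated $C^{1,1}$ interfaces and certain complex coefficients. To our knowledge, $C^{1,1}$ is the weakest assumption in the literature for $n\ge3$. It is the natural limit of the Carleman estimates behind these results \cite{LRR,LRL,DFLVW}, since flattening a rougher interface destroys the Lipschitz regularity of the coefficients. For a rougher interface one can estimate the Cauchy data from one side and continue them to the other, but this gives only a logarithmic modulus.

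We do not flatten the interface. This allows us to reach $C^{1,\mathrm{Dini}}$, and to come close to the H\"older estimate for $C^1$ and Lipschitz interfaces. Since qualitative unique continuation holds across any Lipschitz interface, one might expect the H\"older estimate to hold there as well. We show that it does not.

\subsection{Notations}

We write $X=(x,y)\in\R^{n-1}\times\R$, $n\ge2$. In a bounded open set $\Omega\subset\R^n$ let
\[
\el u=\nabla\cdot(A\nabla u)+b\cdot\nabla u+qu,\qquad \lambda I\le A\le\lambda^{-1}I,\quad |b|,|q|\le M,
\]
with real coefficients and $A$ symmetric. Solutions are real weak solutions, so the usual transmission conditions are included. A \emph{modulus} is a concave nondecreasing function $\omega$ with $\omega(0+)=0$.

\begin{dfn}\label{def}
Let $\Sigma\subset\Omega$ be relatively closed, and let $A$ be $M$-Lipschitz on every ball in $\Omega\setminus\Sigma$. We call $\Sigma$ a Lipschitz interface, with constants $r_0,L$, if for each $P\in\Sigma$, after a rigid motion taking $P$ to $0$,
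\[
\Sigma=\{d=0\},\quad A=A_\pm\text{ on }\{\pm d>0\}\quad\text{in }B_{r_0}\cap\Omega,\qquad d=y-\psi(x).
\]
Here $\psi$ is $L$-Lipschitz on $\R^{n-1}$, and $A_\pm$ are symmetric and $M$-Lipschitz on $\R^n$, with ellipticity constant $\lambda$. The interface is $C^{1,\omega}$ if also $\nabla\psi(0)=0$ and $\nabla\psi$ has the modulus of continuity $\omega$. It is $C^{1,\mathrm{Dini}}$ if moreover $\int_0^1\omega(s)\,ds/s<\infty$.
\end{dfn}

The \emph{data} are $n,\lambda,M,r_0,L$ and, where present, $\omega$. No assumption is made on the number of components of $\Omega\setminus\Sigma$.

\subsection{Main results and outline}

Suppose that $u\in H^1(\Omega)$ solves
\[
\el u=f+\nabla\cdot F,\qquad \|f\|_{L^2(\Omega)}+\|F\|_{L^2(\Omega)}\le\epsilon .
\]
Let $0<h\le1$, and let $D\subset\Omega$ be open and connected, with $B_h(X_0)\subset D$ and $\dist(D,\pr\Omega)\ge h$. Both $D$ and the ball may meet $\Sigma$. Set
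\[
\eta=\|u\|_{L^2(B_h(X_0))}+\epsilon,\qquad E=\|u\|_{L^2(\Omega)}+\epsilon .
\]

\begin{thm}\label{T1}
If $\Sigma$ is $C^{1,\mathrm{Dini}}$, then
\[
\|u\|_{L^2(D)}\le C_1\Big(\frac{|\Omega|}{h^n}\Big)^{1/2}\eta^\delta E^{1-\delta},\qquad \delta=\exp\Big(-C_2\frac{|\Omega|}{h^n}\Big),
\]
where $C_1,C_2$ depend only on the data.
\end{thm}

This contains \cite[Theorem 1.1]{CW}, and covers in particular all $C^{1,\alpha}$ interfaces.

\begin{thm}\label{T2}
If $\Sigma$ is Lipschitz, there are $C>0$ and $\theta\in(0,1)$, depending only on the data and $|\Omega|/h^n$, such that
\[
\|u\|_{L^2(D)}\le CE\exp\big(-(\log(E/\eta))^\theta\big).
\]
If $\Sigma$ is $C^{1,\omega}$ for some modulus $\omega$, this holds for every $\theta<1$, with $C$ depending also on $\theta$.
\end{thm}

The next theorem shows that the range $\theta<1$ is optimal for $C^1$ interfaces, and that the Dini condition cannot be dropped from Theorem \ref{T1}.

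\begin{thm}\label{T3}
Let $n\ge3$, $\Omega=(-1,1)^n$, $B=B_{1/4}(e_n/2)$ and $B'=B_{1/4}(-e_n/2)$. There are $\psi\in C^1([-1,1]^{n-1})$ with $|\psi|<1/8$, positive functions $\sigma_\pm\in C^\infty(\overline\Omega)$, and constant positive diagonal matrices $A^0_\pm$ with the following property. If $A=\sigma_\pm A_\pm^0$ on $\{\pm(y-\psi(x))>0\}$, then for no $C>0$ and $\delta\in(0,1)$ does
\[
\|u\|_{L^2(B')}\le C\|u\|_{L^2(B)}^\delta\|u\|_{L^2(\Omega)}^{1-\delta}
\]
hold for all solutions $u\in H^1(\Omega)$ of $\nabla\cdot(A\nabla u)=0$.
\end{thm}

There is no such example in the plane, where the H\"older estimate holds for bounded measurable $A$ \cite{ARRV}. We do not determine whether every non-Dini modulus admits a counterexample, nor the best $\theta$ for Lipschitz interfaces, nor what happens for scalar $A_\pm$.

For Theorem \ref{T1} we study the maximum of $e^\varphi|u|$. The slope of the weight $\varphi$ has a large jump on $\Sigma$, as in \cite{LRR,LRL}. A classical Carleman estimate forces an interior maximum to lie very close to $\Sigma$, and a blow-up argument excludes it there. The Dini condition plays the same role as in the Hopf lemma; it is also familiar from boundary unique continuation \cite{AE,KN}. For Theorem \ref{T3} we corrugate the interface on many scales, in the manner of Nash \cite{Nash}, so that it amplifies exponential decay rates by an arbitrarily large factor. We then glue approximate exponential solutions and absorb the error into the coefficients, an idea that goes back to the non-uniqueness examples of Pli\'s and Miller \cite{Plis,Miller}; see also \cite{KLP}.

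Section \ref{KNOWN} recalls and extends estimates for Lipschitz coefficients. Section \ref{LOCAL} proves a local estimate across the interface, from which Theorems \ref{T1} and \ref{T2} are derived in Section \ref{PROOF}. Section \ref{EXAMPLE} contains the counterexample, and Section \ref{CONS} gives two consequences.

\section{Known results and extensions}\label{KNOWN}

For solutions of $\el u=0$ we use Caccioppoli's inequality, local boundedness and the De Giorgi--Nash theorem freely. We also use Meyers' estimate \cite{Meyers}: there is $p>2$ such that
\begin{equation}\label{meyers}
\|\nabla u\|_{L^p(B_r)}\le Cr^{n/p-n/2-1}\|u\|_{L^2(B_{2r})},\qquad r\le1 .
\end{equation}
None of these requires continuity of $A$.

\subsection{Lipschitz leading order coefficients}

The following Carleman estimate is classical, see \cite[Section 8.3]{Hor} and \cite{Ves}.

\begin{thm}\label{carl}
Let $0<a<1$. There are $\Lambda,C,\tau_0>0$, depending on $n,\lambda,a$, such that, with $\phi=|X|^{-\Lambda}$ and $\|w\|_\tau=\|e^{\tau\phi}w\|_{L^2}$,
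\[
\tau^3\|w\|_\tau^2+\tau\|\nabla w\|_\tau^2\le C\|\nabla\cdot(A\nabla w)\|_\tau^2
\]
whenever $A$ is $1$-Lipschitz, $\tau\ge\tau_0$, and $w\in H^2$ is compactly supported in $\mathcal A=\{a<|X|<4\}$.
\end{thm}

So is the three balls inequality: if $A$ is $M$-Lipschitz and $\el u=0$ in $B_{6r}$, $r\le1$, then
\begin{equation}\label{3b}
\sup_{B_{3r}}|u|\le C\big(\sup_{B_{r/2}}|u|\big)^\delta\big(\sup_{B_{6r}}|u|\big)^{1-\delta},
\end{equation}
with $C$ and $\delta\in(0,1)$ depending on $n,\lambda,M$.

Let $R_0=100(1+L)$. We say that $u$ is \emph{in standard position} if $\el u=0$ and $|u|\le1$ in $B_{R_0}$, and the local description in Definition \ref{def} holds in this ball with $\psi(0)=0$ and $M=1$.

\begin{lem}\label{chain}
Let $u$ be in standard position, with $|u|\le\ve\le1$ on a ball of radius $s$ contained in $B_6\setminus\Sigma$. Then
\[
|u(X)|\le C\ve^{c(s|d(X)|)^k}
\]
for all $X\in B_6$ on the same side of $\Sigma$, where $C,c,k$ depend on $n,\lambda,L$.
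\end{lem}

\begin{proof}
Join the center of the ball to $X$ by two vertical segments and a horizontal one at height $\pm7(1+L)$. The distance to $\Sigma$ is comparable to $|d|$. Hence we can pass from the given ball to $X$ along this path with at most $C+C|\log(s|d(X)|)|$ applications of \eqref{3b}, in balls that avoid $\Sigma$.
\end{proof}

\subsection{Two variants of the Carleman estimate}

The first variant is of a known type, cf.\ \cite{IP}.

\begin{lem}\label{weak}
In the setting of Theorem \ref{carl}, let $w\in H^1$ and $g,G\in L^2$ be supported in $\{2a\le|X|\le3\}$, with $\nabla\cdot(A\nabla w)=g+\nabla\cdot G$. Then, for large $\tau$,
\[
\tau^3\|w\|_\tau^2+\tau\|\nabla w\|_\tau^2\le C\big(\|g\|_\tau^2+\tau^2\|G\|_\tau^2\big).
\]
\end{lem}

\begin{proof}
Let $z\in H^1_0(\mathcal A)$ solve $\nabla\cdot(A\nabla z)-C_0\tau^2z=\nabla\cdot G$. For $C_0$ large, testing with $e^{2\tau\phi}z$ gives $\tau\|z\|_\tau+\|\nabla z\|_\tau\le C\|G\|_\tau$. Let $\chi\in C_0^\infty(\mathcal A)$ equal $1$ near $\{2a\le|X|\le3\}$. Then
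\[
\|\nabla\cdot(A\nabla(w-\chi z))\|_\tau\le\|g\|_\tau+C\tau\|G\|_\tau .
\]
In particular $w-\chi z\in H^2$, and we apply Theorem \ref{carl} to it.
\end{proof}

The second is a maximum principle for weights that are only slightly convex.

\begin{lem}\label{max}
There is $c_0\in(0,1)$, depending on $n,\lambda$, with the following property. Let $0<\varkappa\le c_0$, $t\ge2$, $t\varkappa\ge c_0^{-1}\log t$ and $|e|=1$. Suppose that $\el u=0$ in $B_1$, that $A$ is $\varkappa$-Lipschitz, $|b|,|q|\le1$, and
\[
|u(X)|\le\exp\Big(-t\,e\cdot X-t\varkappa\big[c_0^{-1}(e\cdot X)^2-c_0\big]\Big)\quad\text{in }B_1 .
\]
Then $|u(0)|<1$.
\end{lem}

\begin{proof}
Extend $A$ by composing it with the projection onto $\overline B_1$. Apply Theorem \ref{carl} in the variable $\varkappa X-e$, with $a=1/2$ and $\tau=t/(\Lambda\varkappa)$. The weight becomes
\[
\varphi=\tau\big(|\varkappa X-e|^{-\Lambda}-1\big)=t\,e\cdot X+\frac{t\varkappa}2\big[(\Lambda+2)(e\cdot X)^2-|X|^2+O(\varkappa)\big].
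\]
Since $t\varkappa$ is large, the lower order terms can be absorbed, and
\[
t^3\varkappa\|e^\varphi w\|_{L^2}^2\le C\|e^\varphi\el w\|_{L^2}^2
\]
for $w$ supported in $B_1$. Take $w=\chi u$, with $\chi\in C_0^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$. For $c_0$ small we have $e^\varphi|u|\le e^{-t\varkappa/20}$ when $|X|\ge1/3$. As $|\nabla\varphi|\le2t$, Caccioppoli's inequality gives $\|e^\varphi\el w\|_{L^2}\le Cte^{-t\varkappa/20}$. Hence $\|e^\varphi u\|_{L^2(B_{1/2})}\le Ce^{-t\varkappa/20}$. Local boundedness in $B_{1/t}$ yields $|u(0)|\le Ct^{n/2}e^{-t\varkappa/20}<1$.
\end{proof}

\section{A local propagation of smallness result}\label{LOCAL}

For $C^{1,\omega}$ interfaces we use the normalization
\begin{equation}\label{norm}
A_\pm\text{ are $\mu$-Lipschitz},\qquad\nabla\psi(0)=0,\qquad\omega(4)\le5\mu,\qquad\omega(s)\ge\mu s,
\end{equation}
where $\mu=\mu(n,\lambda)>0$ is a small constant fixed in Lemma \ref{key}.

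\begin{prop}\label{local}
Let $u$ be in standard position, with $|u|\le\ve\le1$ on a ball of radius $s_0$ contained in $B_1\cap\{d>0\}$. Then $\sup_{B_{1/8}}|u|\le C\,\Xi(\ve)$, where
\begin{itemize}
\item[(i)] $\Xi(\ve)=\exp(-|\log\ve|^\theta)$ for some $\theta\in(0,1)$;
\item[(ii)] any $\theta<1$ may be taken if the interface is $C^{1,\omega}$ and \eqref{norm} holds;
\item[(iii)] $\Xi(\ve)=\ve^\delta$ for some $\delta\in(0,1)$ if, in addition, $\omega$ is Dini.
\end{itemize}
The constants depend on $n,\lambda,L,s_0$, in (ii) and (iii) on $\omega$, and in (ii) on $\theta$.
\end{prop}

In the proof we may assume that $\ve$ is small. By Lemma \ref{chain},
\begin{equation}\label{plus}
|u|\le C\ve^{cd^k}\quad\text{in }B_6\cap\{d>0\}.
\end{equation}

\subsection{Lipschitz interfaces}

We prove (i) by treating the jump as a source term. Let $a=1/(8+8L)$, so that $d\ge1/2$ on $B_{4a}(e_n)$. We use Lemma \ref{weak} centered at $e_n$. Let $\chi$ be a cutoff supported in $\{2a\le|X-e_n|\le3\}$ and equal to $1$ on $U=\{3a<|X-e_n|<5/2\}$. Then $w=\chi u$ solves $\nabla\cdot(A_-\nabla w)=g+\nabla\cdot G$ with
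\[
g=A\nabla\chi\cdot\nabla u-\chi(b\cdot\nabla u+qu),\qquad G=uA\nabla\chi+(A_--A)\nabla w .
\]
For $0<s<1/\tau$ put
\[
S=U\cap\{0<d<s\},\qquad \mathcal E=e^{2\tau(5/2)^{-\Lambda}}+e^{C\tau}s^{-2}\ve^{cs^k}.
\]
By \eqref{plus} and Caccioppoli's inequality, the integral of $e^{2\tau\phi}(u^2+|\nabla u|^2)$ over the part of $\{a<|X-e_n|<7/2\}$ that lies outside $U$ or in $\{d\ge s\}$ is at most $C\mathcal E$. Since $A=A_-$ for $d<0$, we obtain, after absorbing the lower order terms,
\[
\tau^3\|1_Uu\|_\tau^2\le C\tau^2\|1_S\nabla u\|_\tau^2+C\tau^2\mathcal E .
\]
Cover $S$ by balls of radius $1/\tau$ with bounded overlap. On each of them the weight is comparable to a constant, and $S$ occupies a fraction at most $C\tau s$ of the volume. H\"older's inequality and \eqref{meyers} give
\[
\|1_S\nabla u\|_\tau^2\le C(\tau s)^{1-2/p}\tau^2\big(\|1_Uu\|_\tau^2+\mathcal E\big).
\]
Choose $s$ so that $(\tau s)^{1-2/p}=\tau^{-2}$. For large $\tau$ we get $\|1_Uu\|^2_\tau\le C\mathcal E$. Since $B_{1/4}\subset U\cap B_{5/4}(e_n)$, it follows that
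\[
\sup_{B_{1/8}}|u|\le Ce^{-c\tau}+Ce^{C\tau}\ve^{c\tau^{-k'}}
\]
for some $k'>0$. Taking for $\tau$ a small multiple of $|\log\ve|^{1/(k'+1)}$ proves (i) for any $\theta<1/(k'+1)$.

\subsection{A weight adapted to the interface}

Assume \eqref{norm}. Let $K\ge1$, $\tau\ge2$, $t_+=K\tau$ and $t_-=\tau$. Define $k_\pm(s)=0$ for $s<1/t_\pm$, and
\[
k_\pm(s)=\mu^{-1/2}\frac{\omega(s)}s+t_\pm^{-1/2}s^{-3/2}\quad\text{for }s\ge1/t_\pm .
\]
Let $\Phi$ be the convex function on $[-1,1]$ with
\[
\Phi(0)=0,\qquad\Phi'(\pm s)=t_\pm\exp\Big(\pm\int_0^sk_\pm\Big)\quad(s>0).
\]
Thus $\Phi''(\pm s)=k_\pm(s)\Phi'(\pm s)$. Set
\[
\sigma=\mu\Phi'(-1),\qquad\varphi=\Phi(d)-\sigma|x|^2,
\]
and let $Q=\{|x|\le1,\ |d|\le1\}$, $Q'=\{|x|\le1/2,\ |d|\le1/2\}$.

\begin{lem}\label{key}
There are $\mu,K,\tau_0$, depending only on $n,\lambda$, such that for $\tau\ge\tau_0$ the function $e^\varphi|u|$ does not attain a positive maximum over $Q$ at a point of $Q'$.
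\end{lem}

\begin{proof}
Suppose that it does, at $Z\in Q'$, and write $d(Z)=\pm s$ with $s\ge0$.

\emph{Step 1: $t_\pm s\le R$, where $R$ depends only on $n,\lambda$.} Suppose $\varrho=t_\pm s>R\ge16$. Put $r=s/4$, $T=\Phi'(d(Z))$ and $k_0=k_\pm(s)$. If $5\mu^{1/2}\le1/4$, then
\begin{equation}\label{sizes}
\varrho^{-1/2}\le sk_0\le\tfrac12,\qquad e^{-2}\varrho^{3/4}\le sT\le e^2\varrho^{5/4},\qquad\mu r\le\omega(s)\le\mu^{1/2}sk_0 .
\end{equation}
The ball $B_r(Z)$ lies in $Q$, and $s/2\le\pm d\le3s/2$ on it. On this range $k_0/2\le k_\pm\le3k_0$, so $\Phi''\ge k_0T/5$.

Write $r\nabla\varphi(Z)=te$ with $|e|=1$. Since $\sigma\le\mu T$, we have $t=rT(1+O(\mu))$ and $e=e_n+O(\mu)$. For $|X|<1$,
\[
d(Z+rX)-d(Z)=r\nabla d(Z)\cdot X+O(r\omega(s))=r\,e\cdot X+O(\mu r).
\]
Taylor's formula for $\Phi$ and \eqref{sizes} now give
\begin{align*}
\varphi(Z+rX)-\varphi(Z)&\ge t\,e\cdot X+\frac{k_0Tr^2}{10}\big[(e\cdot X)^2-C\mu\big]-CTr\omega(s)-\mu Tr^2\\
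&\ge t\,e\cdot X+t\,sk_0\Big[\frac{(e\cdot X)^2}{50}-C\mu^{1/2}\Big].
\end{align*}
Let $\varkappa=c_0sk_0/50$. If $\mu$ is small enough, $u(Z+rX)/u(Z)$ satisfies the bound in Lemma \ref{max}, and its leading coefficient has Lipschitz constant $\mu r\le\varkappa$. This fixes $\mu$. By \eqref{sizes}, $t\varkappa\ge c\varrho^{1/4}$ and $\log t\le C\log\varrho$. So Lemma \ref{max} applies if $R$ is large, and gives a contradiction. Note that $R$ does not depend on $K$.

\emph{Step 2: blow-up.} If the lemma were false for this $\mu$, there would be a sequence of counterexamples with $K_j,\tau_j\to\infty$. Let $P_j\in\Sigma_j$ have the same $x$-coordinate as $Z_j$, and put
\[
U_j(X)=\frac{u_j(P_j+X/\tau_j)}{u_j(Z_j)},\qquad \hat d_j(X)=\tau_jd_j(P_j+X/\tau_j).
\]
By Step 1, $U_j=1$ at a point of $\overline B_R$, and $|\Phi_j(d_j(Z_j))|\le C$. We have $\Phi(s)\ge\tau s$ for $s<0$, $\Phi(s)\ge K\tau s$ for $s>0$, and $\sigma\le\tau$. The maximality of $Z_j$ therefore gives
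\[
|U_j(X)|\le C\exp\big(4|X|-K_j\max(\hat d_j(X),0)\big),\qquad|X|\le\tau_j/4 .
\]
Along a subsequence, $U_j\to U\not\equiv0$ locally uniformly and weakly in $H^1_{loc}$, and the rescaled interfaces converge to a Lipschitz graph. The rescaled $A_\pm$ converge to constant matrices $A_\pm^\infty$, and the lower order coefficients tend to zero. So $U$ solves the limiting transmission problem, and it vanishes above the graph. Hence $\nabla\cdot(A_-^\infty\nabla U)=0$ in all of $\R^n$. Then $U$ is analytic, so $U\equiv0$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{local} (ii) and (iii)}

Fix $\mu$ and $K$ as above, and let
\[
\Theta=\exp\Big(\mu^{-1/2}\int_{1/\tau}^1\omega(s)\frac{ds}s\Big).
\]
Then $c\tau/\Theta\le\Phi'\le C\tau\Theta$. Put $d_0=\sigma/(64\Phi'(1))\ge c\Theta^{-2}$, so that $|\Phi(d)|\le\sigma/64$ for $|d|\le d_0$. We have $\varphi\le-\sigma/8$ on $(Q\setminus Q')\cap\{d\le d_0\}$, and $\varphi\ge-\sigma/32$ on $S=\{|x|\le1/8,\ |d|\le d_0\}$. On $Q\cap\{d\ge d_0\}$ we can use \eqref{plus}. Lemma \ref{key} gives
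\[
\sup_S|u|\le e^{-c\tau/\Theta}+Ce^{C\tau\Theta}\ve^{cd_0^k},\qquad\tau\ge\tau_0 .
\]
The set $S$ contains a ball of radius $d_0/8$ on each side of $\Sigma$, and $|d|\ge d_0$ on $B_{1/8}\setminus S$. By Lemma \ref{chain},
\[
\sup_{B_{1/8}}|u|\le C\big(\sup_S|u|\big)^{cd_0^{2k}} .
\]
If $\omega$ is Dini, $\Theta$ is bounded, and we obtain (iii) by taking for $\tau$ a small multiple of $|\log\ve|$. In general, $\Theta\le C_\gamma\tau^\gamma$ for every $\gamma>0$, because $\omega(0+)=0$. The choice $\tau=|\log\ve|^{1-(2k+2)\gamma}$ gives the bound $C\exp(-c|\log\ve|^{1-C'\gamma})$, with $C'$ depending only on $k$. This proves (ii).\qed

\section{The proofs of Theorems \ref{T1} and \ref{T2}}\label{PROOF}

We follow the scheme of \cite{ARRV,CW}. Let $\Xi$ be of the form given by Proposition \ref{local} for the class of $\Sigma$. We may assume $E>0$.

\subsection{Three balls inequality}

\begin{thm}\label{three}
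Let $N=200R_0$. There is $r_1>0$, depending on the data, such that if $r\le r_1$ and $B_{Nr}(Y)\subset\Omega$, then
\[
\|u\|_{L^2(B_{3r}(Y))}+\epsilon\le CE\,\Xi(m(Y)),\qquad m(Y)=\frac{\|u\|_{L^2(B_r(Y))}+\epsilon}E .
\]
\end{thm}

\begin{proof}
For $r_1$ small the Dirichlet problem in $B_{Nr}(Y)$ is coercive. So there is a solution $u_0\in H_0^1(B_{Nr}(Y))$ of $\el u_0=f+\nabla\cdot F$ with $\|u_0\|_{L^2}\le C\epsilon$. For a suitable constant $C$, the function $v=r^{n/2}(u-u_0)/(CE)$ satisfies $|v|\le1$ on $B_{Nr/2}(Y)$ and $|v|\le m(Y)$ on $B_{r/2}(Y)$. Since $\epsilon\le m(Y)E$, it suffices to show that $|v|\le C\,\Xi(m(Y))$ on $B_{3r}(Y)$.

If $B_{6r}(Y)$ avoids $\Sigma$, this follows from \eqref{3b}. Otherwise take $P\in\Sigma\cap B_{6r}(Y)$ as the origin, and dilate so that $B_{9r}(P)$ becomes $B_{1/8}$. For $r_1$ small, $v$ is then in standard position. In the $C^{1,\omega}$ case, \eqref{norm} holds with the modulus $\omega(72r_1s)+\mu s$, which is Dini if $\omega$ is. The ball $B_{r/2}(Y)$ contains a ball of radius $c(L)r$ on one side of $\Sigma$, and after a reflection this is the upper side. Proposition \ref{local} completes the proof.
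\end{proof}

\subsection{Conclusion}

Let $r=h\min(r_1,1/N)$, and choose a maximal $r$-separated set $\{Y_1,\dots,Y_J\}\subset D$ containing $X_0$. The balls $B_r(Y_j)$ cover $D$, and $J\le C|\Omega|/h^n$. Since $D$ is connected, each $Y_j$ can be reached from $X_0$ within this set in at most $J$ steps of length less than $2r$. For each step from $Y$ to $Y'$, Theorem \ref{three} gives $m(Y')\le\min(1,C\,\Xi(m(Y)))$. Also $m(X_0)\le\eta/E$.

If $\Xi(\ve)=\ve^{\delta_0}$, we get $m(Y_j)\le C^{1/(1-\delta_0)}(\eta/E)^{\delta_0^J}$. Summing the squares over $j$ proves Theorem \ref{T1}. If $\Xi(\ve)=\exp(-|\log\ve|^{\theta_0})$, the subadditivity of $s\mapsto s^{\theta_0}$ gives
\[
m(Y_j)\le C_J\exp\big(-(\log(E/\eta))^{\theta_0^J}\big).
\]
This proves Theorem \ref{T2}, since in the $C^{1,\omega}$ case $\theta_0$ may be taken arbitrarily close to $1$.\qed

\section{The proof of Theorem \ref{T3}}\label{EXAMPLE}

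We work in $\R^3$ until the last paragraph of this section. Let $\Q=[-3,3]^3$, $\Omega=(-1,1)^3$, and
\[
A^0_\pm=\operatorname{diag}(k_\pm,k_\pm,k_\pm^{-1}),\qquad k_+=4,\quad k_-=1 .
\]
Let $\kappa\in(0,1/8)$ be a small absolute constant. Denote by $\mathscr X$ the set of triples $(\psi,\sigma_+,\sigma_-)\in C^1([-3,3]^2)\times C^\infty(\Q)^2$ with $|\psi|,|\nabla\psi|,|\sigma_\pm-1|<\kappa$. Each triple defines $d=y-\psi(x)$, $\Sigma=\{d=0\}$, $\Q_\pm=\Q\cap\{\pm d\ge0\}$, and $A=\sigma_\pm A_\pm^0$ on $\Q_\pm$.

For $\psi=0$ and $\sigma_\pm=1$, the function equal to $e^{i\xi\cdot x-k_\pm|\xi|y}$ on $\Q_\pm$ is a solution. So a flat interface can multiply the decay rate by $4$. We shall construct solutions of size about $e^{-\tau G}$, where the slope of $G$ jumps by a factor less than $3$ on $\Sigma$, but appears from a distance to jump by a very large factor.

\subsection{Barriers}

For $\zeta,\zeta'\in\mathbb C^3$, the product $\zeta\cdot\zeta'$ is bilinear. We call a real function $G$ \emph{admissible} for $A^0$ at a point if $\nabla G\ne0$ there and there is $\zeta\in\mathbb C^3$ with
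\begin{equation}\label{adm}
\re\zeta=\nabla G,\qquad A^0\zeta\cdot\zeta=0,\qquad D^2G\,A^0\zeta\cdot A^0\bar\zeta<0 .
\end{equation}
The first two conditions define a circle that depends continuously on $\nabla G$. Thus admissibility is an open condition on $(\nabla G,D^2G)$.

\begin{dfn}
Let $\psi$ be smooth. A \emph{barrier} for $\psi$ is a function $G$ that equals $G_\pm$ on $\Q_\pm$, where $G_\pm\in C^\infty(\Q)$ is admissible for $A_\pm^0$ on $\Q_\pm$. We require that $G_+$ and $G_-$ have a common trace $g(x)$ on $\Sigma$ and that, with $p_\pm(x)=\pr_yG_\pm(x,\psi(x))$,
\begin{equation}\label{size}
|\psi|,|\nabla\psi|<\kappa,\qquad|\nabla g|<\kappa\min(p_+,p_-).
\end{equation}
The \emph{ratio} of the barrier is the function $R=p_+/p_-$.
\end{dfn}

\begin{prop}\label{barrier}
Let $G^0$ be a barrier for $\psi_0$ with $g=0$, $p_-=1$ and constant $p_+=\Gamma\ge3$. There are polynomials $\psi$, arbitrarily close to $\psi_0$ in $C^1$, that have a barrier $G$ with $R<3$ and $|G-G^0|<1$.
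\end{prop}

The proof uses a boundary layer profile. For $\vt\in\R$ and $Y\ge0$ let
\[
J=1-e^{-Y/4},\qquad V=(3+2Y-8Y\sin^2\vt)e^{-Y}-3,
\]
\[
W=-e^{-Y/2}\sin\vt+\epsilon_0(V+J).
\]
For a small absolute constant $\epsilon_0>0$ and $c_1=\epsilon_0/16$, we claim that
\begin{gather}
W(\vt,0)=-\sin\vt,\qquad W_Y(\vt,0)+W_Y(\vt+\pi,0)\le-2c_1,\label{W1}\\
W_{YY}+\min(W_{\vt\vt},0)\le-c_1e^{-Y/4}.\label{W2}
\end{gather}
Indeed, \eqref{W1} follows from $V_Y(\vt,0)\le-1$. For \eqref{W2}, put $\chi=1/8$ if $\sin\vt\ge0$ and $\chi=1$ otherwise, so that $\min(W_{\vt\vt},0)\le\chi W_{\vt\vt}$. Then
\begin{align*}
(\pr_Y^2+\chi\pr_\vt^2)(-e^{-Y/2}\sin\vt)&\le-\tfrac18|\sin\vt|e^{-Y/2},\\
(\pr_Y^2+\chi\pr_\vt^2)V&\le(2Y-1-16\chi Y)e^{-Y}+Ce^{-Y/2}\sin^2\vt\le Ce^{-Y/2}\sin^2\vt,
\end{align*}
and $J''=-e^{-Y/4}/16$. Note also that the first and second derivatives of $W-\epsilon_0J$ are $O(e^{-Y/2})$.

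\begin{lem}\label{step}
There are absolute constants $\beta_0,C>0$ with the following property. Let $G$ be a barrier for $\psi$, let $e\in\R^2$ be a unit vector, and let $a(x)$ be smooth, with $0\le a\le\beta_0$ and $a=0$ where $R\le2$. Put $\gamma=5p_+p_-/(p_++4p_-)$. For every $\nu>0$ there are $\tilde\psi$ and $\tilde G$ that satisfy all the conditions on a barrier except possibly \eqref{size}, and a function $\vt(x)$, such that each of the following holds up to an additive error of at most $\nu$:
\begin{gather*}
\tilde\psi=\psi,\quad\tilde G=G,\quad\nabla\tilde\psi=\nabla\psi+a\cos\vt\,e,\quad\nabla\tilde g=\nabla g+\gamma a\cos\vt\,e,\\
|\log(\tilde p_\pm/p_\pm)|\le Ca,\qquad\log\tilde R\le\log R-c_1a .
\end{gather*}
\end{lem}

\begin{proof}
Let $\varrho=4(R-1)/(R+4)$ and $m_\pm=a\varrho p_\pm/k_\pm$. Then $2/3\le\varrho\le4$ on the support of $a$, and $ap_\pm\mp m_\pm=\gamma a$. We choose first a small $\nu'>0$ and then a large $N$. Put
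\[
\vt=\vt_+=Ne\cdot x,\quad\vt_-=\vt+\pi,\quad\tilde\psi=\psi+N^{-1}a\sin\vt,\quad Y_\pm=\pm Nk_\pm(y-\tilde\psi),
\]
\[
\tilde G_\pm=G_\pm+N^{-1}\big[m_\pm W(\vt_\pm,Y_\pm)+\nu'J(Y_\pm)\big]-r_\pm e^{-Y_\pm},
\]
where $r_\pm(x)=G_\pm(x,\tilde\psi)-g-p_\pm(\tilde\psi-\psi)$. Below, $O$ has an absolute constant, while the constant in $O'$ may depend on $G,\psi,a$ but not on $N$. Taylor's formula gives $D^jr_\pm=O'(N^{j-2})$ for $j\le2$.

Both $\tilde G_\pm$ have the trace $\tilde g=g+N^{-1}\gamma a\sin\vt$ on the new interface, and
\[
\tilde p_\pm=p_\pm\big(1\pm a\varrho W_Y(\vt_\pm,0)\big)+O(\nu')+O'(1/N).
\]
By \eqref{W1}, up to small errors, $\log\tilde R-\log R\le-2c_1\varrho a+Ca^2\le-c_1a$ if $\beta_0$ is small. This gives all the stated relations.

It remains to check admissibility. We drop the index $\pm$ and write $\bar m=m+\nu'$, $\kappa'=\kappa+\beta_0$. We may assume $\bar m\le5\beta_0p$. For $Y\ge0$,
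\begin{align*}
\nabla\tilde G&=\nabla G+O(\bar me^{-Y/4})+O'(1/N),\\
D^2\tilde G&=D^2G+NH+O'(e^{-Y/4}+1/N),
\end{align*}
where
\begin{multline*}
H=mW_{\vt\vt}\,e\otimes e+k^2(mW_{YY}+\nu'J'')\,e_3\otimes e_3\\
\pm kmW_{\vt Y}(e\otimes e_3+e_3\otimes e)+O(\kappa'\bar me^{-Y/4}).
\end{multline*}
The last term accounts for $\nabla\tilde\psi=O(\kappa')$ and $D^2\tilde\psi=O(N\beta_0)+O'(1)$. By compactness, $G_\pm$ is uniformly admissible in a neighborhood of $\Q_\pm$, which contains $\{Y_\pm\ge0\}$ for large $N$.

Where $Y\ge\sqrt N$, $\tilde G-G$ tends to zero in $C^2$, so $\tilde G$ is admissible. Where $Y\le\sqrt N$, \eqref{size} gives $\nabla\tilde G=p(e_3+O(\kappa'))$. As $\zeta$ runs over the circle in \eqref{adm} for $\tilde G$, the vector $A^0\zeta/p$ therefore runs, up to $O(\kappa')$, over the vectors $k^{-1}e_3+i\xi$ with $\xi$ a horizontal unit vector. Thus
\[
p^{-2}HA^0\zeta\cdot A^0\bar\zeta=m\big(W_{YY}+(e\cdot\xi)^2W_{\vt\vt}\big)+\nu'J''+O(\kappa'\bar me^{-Y/4}).
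\]
Take $\kappa$ and $\beta_0$ small. By \eqref{W2}, the right side is at most $-c\bar me^{-Y/4}$ for one of the choices $\xi=e$, $\xi\perp e$. For $Y$ above an absolute constant it is negative for \emph{every} $\xi$, because the term $J''$ dominates.

Now fix $Y_0$ above this constant, independent of $N$, and so large that the pair $(\nabla\tilde G,D^2\tilde G-NH)$ is admissible for $Y\ge Y_0$ and large $N$. Adding $NH$ preserves admissibility there. For $Y\le Y_0$, the better choice of $\xi$ makes the contribution of $NH$ at most $-cp^2N\nu'e^{-Y_0/4}$, while the other terms are bounded. So $\tilde G$ is admissible for large $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{barrier}]
We iterate Lemma \ref{step}, always corrugating in a direction almost orthogonal to the change of slope made so far. Let $\delta>0$ be small. Choose unit vectors $e^1,\dots,e^l\in\R^2$ such that every $z$ with $|z|\le1$ satisfies $|z\cdot e^i|\le\delta/2$ for some $i$, and let $\beta=\min(\beta_0,\delta/(4l))$. Starting from $(\psi_0,G^0)$, use these directions cyclically, with errors $\nu_j$ satisfying $\sum\nu_j\le\delta/4$, and with
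\[
a=\beta\,\chi_1(z\cdot e/\delta)\,\chi_2(R),\qquad z=\nabla(\psi-\psi_0).
\]
Here $\psi$ and $R$ are the current functions, and $0\le\chi_i\le1$ are smooth. The function $\chi_1$ equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, while $\chi_2$ equals $1$ on $[5/2,\infty)$ and vanishes on $(-\infty,2]$.

Let $T(x)$ be the sum of the amplitudes $a(x)$ used so far. Then $\log R\le\log\Gamma+1-c_1T$. Since $a=0$ where $R\le2$, we always have
\[
T\le T_*:=1+(1+\log\Gamma)/c_1 .
\]
Hence $|\log p_\pm|$, and the total variation of $\gamma(x)$ over all steps, are bounded by a constant $C_\Gamma$ independent of $\delta$. In each step,
\[
|\tilde z|^2\le|z|^2+(4\delta+\beta)a+C\nu_j,
\]
\[
\big|(\nabla\tilde g-\tilde\gamma\tilde z)-(\nabla g-\gamma z)\big|\le|\tilde\gamma-\gamma||\tilde z|+C_\Gamma\nu_j .
\]
Summing, we find $|z|+|\nabla g|\le C'_\Gamma\sqrt\delta$ at every stage. For small $\delta$, then, \eqref{size} persists and the iteration can continue. Moreover $\psi$ stays as close to $\psi_0$ in $C^1$ as we wish, and $|G-G^0|\le\delta$.

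During one cycle $z(x)$ moves by at most $\delta/2$, so $\chi_1=1$ at $x$ in some step of the cycle. In that step either $R(x)\le5/2$, or $T(x)$ increases by $\beta$. After more than $T_*/\beta$ cycles, every $x$ has had $R(x)\le5/2$ at some stage. From that stage on, $R(x)\le\frac52e^{\delta/4}<3$.

Finally, replace $\psi$ by a polynomial $\hat\psi$ close to it in $C^2$, and $G_\pm$ by $G_\pm(x,y-\hat\psi+\psi)$. All the conditions are preserved.
\end{proof}

\subsection{From barriers to solutions}

\begin{prop}\label{real}
Let $(\psi,\sigma_+,\sigma_-)\in\mathscr X$ be polynomials, and let $G$ be a barrier for $\psi$ with $R<3$. Fix an integer $l\geq1$. For all large $\tau$ there are $\tilde\sigma_\pm\in C^\infty(\Q)$, tending to $\sigma_\pm$ in $C^l$ as $\tau\to\infty$, and a solution $u\in H^1(\Omega)$ of the equation $\nabla\cdot(\tilde A\nabla u)=0$ defined by $(\psi,\tilde\sigma_+,\tilde\sigma_-)$, such that
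\[
e^{-\tau(G+1)}\le|u|+|\nabla u|\le e^{-\tau(G-1)}\quad\text{in }\Omega\setminus\Sigma .
\]
\end{prop}

\begin{proof}
Put $v=-G$, and fix an integer $N$ that is large in terms of $l$ only. Derivatives on $\Sigma$ are one-sided, and constants are independent of $\tau$.

\emph{Step 1: local approximate solutions.} We claim that each $X_0\in[-2,2]^3$ is the center of a ball $U$ carrying a Lipschitz function $v_0$ with
\[
v_0(X_0)=v(X_0),\qquad v_0<v\ \text{ on }\overline U\setminus\{X_0\},
\]
and, for large $\tau$, six real continuous functions $w_i$, smooth on each side of $\Sigma$, such that:
\begin{itemize}
\item[(a)] the derivatives of order $j\geq0$ of $w_i$ are $O(\tau^{j+1}e^{\tau v_0})$, and those of $\nabla\cdot(A\nabla w_i)$ and of the jump of the flux of $w_i$ on $\Sigma$ are $O(\tau^{j-N}e^{\tau v_0})$;
\item[(b)] $\max_i|\ell_0w_i+\ell\cdot\nabla w_i|\ge c\tau^{-1}e^{\tau v_0}$ in $U$, for every unit vector $(\ell_0,\ell)\in\R\times\R^3$.
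\end{itemize}
We use WKB sums $e^{\tau\Phi}\sum_{j=0}^{N+1}\tau^{-j}a_j$, where $a_{-1}=0$ and
\begin{equation}\label{wkb}
A^0\nabla\Phi\cdot\nabla\Phi=0,\qquad2A\nabla\Phi\cdot\nabla a_j+\nabla\cdot(A\nabla\Phi)a_j=-\nabla\cdot(A\nabla a_{j-1}).
\end{equation}
These equations are solved by the Cauchy--Kovalevskaya theorem, with holomorphic dependence on parameters.

Suppose first that $X_0\notin\Sigma$. After a linear change of variables, $A^0=I$. Write $\alpha=\nabla v(X_0)$. Admissibility gives a null vector $\zeta=\alpha+i\xi$ and a number $\epsilon>0$ such that $S=D^2v(X_0)-\epsilon I$ satisfies $S\alpha\cdot\alpha+S\xi\cdot\xi=0$. This identity allows us to choose a real symmetric $S'$ with $S'\xi=S\alpha$ and $S'\alpha=-S\xi$, that is, $(S+iS')\zeta=0$. On the plane through $X_0$ orthogonal to $\alpha$, let $\Phi$ equal the quadratic polynomial with value $v(X_0)$, gradient $\zeta$ and Hessian $S+iS'$ at $X_0$. Solve the eikonal equation with $\nabla\Phi(X_0)=\zeta$. Differentiating the equation gives $D^2\Phi(X_0)\zeta=0$, and hence $D^2\Phi(X_0)=S+iS'$. So $v_0=\re\Phi$ has the required properties. Prescribe $a_0=1$ and $a_j=0$, $j\geq1$, on the plane. By varying the tangential gradient $\zeta'\in\mathbb C^2$ of the data for $\Phi$, we embed the resulting sum in a holomorphic family $u_{\zeta'}$.

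Now let $X_0=(x_0,\psi(x_0))\in\Sigma$. Choose $\xi\in\R^2$ with $|\xi|=\frac78p_-(x_0)$. For $|\zeta'-i\xi|\le|\xi|/10$, prescribe on $\Sigma$ the data
\[
v(X_0)+\zeta'\cdot(x-x_0)-C_0|x-x_0|^2,\qquad C_0>\|D^2g\|_\infty .
\]
The central value of the parameter is $\zeta'=-\nabla g(x_0)+i\xi$. Let $\rho=\sqrt{-\zeta'\cdot\zeta'}$, with $\re\rho>0$. There are phases $\Phi_+$ for $A_+^0$, and $\Phi_-,\Phi_r$ for $A_-^0$, with these data and with
\[
\pr_y\Phi_+=-4\rho,\qquad\pr_y\Phi_-=-\rho,\qquad\pr_y\Phi_r=\rho
\]
at $X_0$, up to errors $O(\kappa|\xi|)$. At the central value, put $v_0=\re\Phi_\pm$ on $\Q_\pm$. Since $4|\xi|>\frac76p_+$ and $|\xi|=\frac78p_-$ at $x_0$, for small $\kappa$ we have
\[
v_0\le v-c|d|-c|x-x_0|^2\quad\text{near }X_0 .
\]
Also $\re\Phi_r\le\re\Phi_-$ in $\Q_-$ near $X_0$, for all the parameters considered.

Let $u_{\zeta'}$ be a WKB sum with phase $\Phi_+$ in $\Q_+$, and the sum of two, with phases $\Phi_-$ and $\Phi_r$, in $\Q_-$. Denote by $\mu_+,\mu_-,\mu_r$ the values of $A\nabla\Phi\cdot\nabla d$ on $\Sigma$ for the three phases. Near $X_0$ they equal $-\rho,-\rho,\rho$, up to $O(\kappa|\xi|)$. On $\Sigma$ we prescribe $a_0^-=1$ and $a_j^-=0$ for $j\ge1$. The transmission conditions read
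\[
a_j^+=a_j^-+a_j^r,\qquad\mu_+a_j^+-\mu_-a_j^--\mu_ra_j^r=\text{terms involving only }a_{j-1}^\pm,\,a_{j-1}^r .
\]
Since $\mu_+\ne\mu_r$, they determine the data for $a_j^+$ and $a_j^r$ recursively. In particular $a_0^r=(\mu_--\mu_+)/(\mu_+-\mu_r)=O(\kappa)$ on $\Sigma$.

In both cases, let the $w_i$ be the real and imaginary parts of $u_{\zeta'}$, $\pr_{\zeta_1}u_{\zeta'}$ and $\pr_{\zeta_2}u_{\zeta'}$ at the central value. Then (a) holds by construction, and $|u_{\zeta'}|$ is comparable to $e^{\tau v_0}$ at the central value.

For (b), fix $X\in U$ and consider the holomorphic map $Z(\zeta')=\tau^{-1}\nabla u_{\zeta'}(X)/u_{\zeta'}(X)$. We claim that, for $U$ small and $\tau$ large,
\begin{equation}\label{span}
|\ell\cdot\pr_{\zeta_1}Z|+|\ell\cdot\pr_{\zeta_2}Z|\ge c|\ell|,\qquad\ell\in\R^3,
\end{equation}
at the central value. If $X_0\notin\Sigma$, then $Z$ is uniformly close to a parametrization of the null cone near $\zeta$. If $X_0\in\Sigma$, then $Z=(\zeta',-k_\pm\rho)+O(\kappa|\xi|)$ on the whole parameter ball, because $a_0^r=O(\kappa)$ and $\re\Phi_r\le\re\Phi_-$. By Cauchy's estimates it suffices to check \eqref{span} for these model maps. In the first case it holds because $\zeta$ is not a multiple of a real vector. In the second, $\ell\cdot\pr_{\zeta_j}(\zeta',-k_\pm\rho)=\ell_j+ik_\pm\ell_3\xi_j/|\xi|$ at $\zeta'=i\xi$. This gives an absolute constant $c$, so the smallness required of $\kappa$ is absolute.

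We have $\ell_0u_{\zeta'}+\ell\cdot\nabla u_{\zeta'}=u_{\zeta'}(\ell_0+\tau\ell\cdot Z)$ and $\pr_{\zeta_j}u_{\zeta'}=O(\tau|u_{\zeta'}|)$. Suppose this expression and its two $\zeta'$-derivatives have modulus at most $s|u_{\zeta'}|$. Then $|\ell_0+\tau\ell\cdot Z|\le s$, and \eqref{span} gives $|\ell|\le Cs$. Hence $|\ell_0|\le C\tau s$, so $s\ge c/\tau$. This proves (b).

\emph{Step 2: gluing.} We patch as in Richberg's lemma \cite{Rich}. For each $X_0$ take $\chi\in C_0^\infty(U)$ equal to $1$ on the concentric ball $\frac12U$, and $\epsilon\in(0,1/2)$ such that $v_0+2\epsilon<v$ on $\overline U\setminus\frac12U$. Replace $v_0$ by $v_0+\epsilon$ and $w_i$ by $e^{\tau\epsilon}w_i$. The open sets $\{v_0>v\}$ now cover $[-2,2]^3$. Take a finite subcover, indexed by $m$, and let $v_*(X)$ be the maximum of those $v_m(X)$ that are defined. On $[-2,2]^3$ the function $v_*$ is Lipschitz, $v<v_*<v+1/2$, and $v_m\le v_*-\epsilon_m$ on the support of $\nabla\chi_m$. Therefore every function
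\[
u=\sum_{i,m}c_{im}\chi_mw_{im},\qquad|c_{im}|\le1,
\]
satisfies (a) with $v_*$ in place of $v_0$.

Choose the $c_{im}$ independently and uniformly in $[-1,1]$. Given $X$, take $m$ with $v_m(X)=v_*(X)$. Then $\chi_m=1$ near $X$. By (b), the linear map $(c_{im})_i\mapsto\sum_ic_{im}(w_{im},\nabla w_{im})(X)\in\R^4$ has four singular values of size at least $c\tau^{-1}e^{\tau v_*(X)}$. So the event $|u|+|\nabla u|\le\tau^{-17}e^{\tau v_*}$ at $X$ has probability $O(\tau^{-64})$. A net of mesh $\tau^{-21}$ in each of $\Q_\pm\cap[-2,2]^3$ has $O(\tau^{63})$ points, so some choice of the coefficients avoids this event at all of them. As $D^2u=O(\tau^3e^{\tau v_*})$, this choice gives
\begin{equation}\label{lower}
|u|+|\nabla u|\ge\tau^{-18}e^{\tau v_*}\quad\text{in }[-2,2]^3 .
\end{equation}

\emph{Step 3: removing the errors.} On each side, add to $u$ a function $\chi(\tau d)(\alpha_1(x)d+\alpha_2(x)d^2)$, where $\chi$ is a cutoff equal to $1$ near $0$. Choose $\alpha_1$ to cancel the jump of the flux, and then $\alpha_2$ to make $f=\nabla\cdot(A\nabla u)$ vanish on $\Sigma$ from both sides. By (a), the derivatives of order $j$ of the correction are $O(\tau^{j-N}e^{\tau v_*})$, and those of $f$ are $O(\tau^{j+2-N}e^{\tau v_*})$. So \eqref{lower} persists up to a factor $1/2$. On each side define
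\[
\mathcal D=u^2+A\nabla u\cdot\nabla u,\qquad s=\frac{fu}{\mathcal D},\qquad\tilde q=s-\nabla\cdot\frac{fA\nabla u}{\mathcal D}.
\]
A direct computation gives $f=\nabla\cdot(sA\nabla u)+\tilde qu$. Since $s=0$ on $\Sigma$, the function $u$ is a weak solution of
\[
\nabla\cdot((1-s)A\nabla u)=\tilde qu\quad\text{in }(-2,2)^3 .
\]
By \eqref{lower} and the choice of $N$, both $s$ and $\tilde q$ are $O(\tau^{-1})$ in $C^{l+3}$ on each side. Let $\varphi$ solve the same equation with boundary value $1$. Then $\varphi\to1$ in $H^1$. By interior regularity for transmission problems with a smooth interface \cite[Chapter 3]{LU}, $\varphi\to1$ in $C^l$ on each of $\Q_\pm\cap\overline\Omega$. The quotient $u/\varphi$ solves
\[
\nabla\cdot\big(\varphi^2(1-s)A\nabla(u/\varphi)\big)=0\quad\text{in }\Omega,
\]
and satisfies the required bounds. We take for $\tilde\sigma_\pm$ smooth extensions of $\varphi^2(1-s)\sigma_\pm$ from $\Q_\pm\cap\overline\Omega$ that tend to $\sigma_\pm$ in $C^l(\Q)$.
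\end{proof}

\subsection{Conclusion}

Let $B''=B_{1/8}(-e_3/2)$. Denote by $\mathscr O_j$ the set of triples in $\mathscr X$ for which some solution $u\in H^1(\Omega)$ of $\nabla\cdot(A\nabla u)=0$ satisfies
\begin{equation}\label{fail}
\|u\|_{L^2(B'')}>j\,\|u\|_{L^2(B)}^{1/j}\|u\|_{L^2(\Omega)}^{1-1/j}.
\end{equation}
This set is open. Indeed, convergence in $\mathscr X$ implies bounded a.e.\ convergence of the coefficients, and hence $H^1$ convergence of the solutions with the boundary values of $u$.

To see that $\mathscr O_j$ is dense, start from a polynomial triple $(\psi_0,\sigma_+,\sigma_-)$. Put
\[
G_+^0=\Gamma F(y-\psi_0),\qquad G_-^0=F(y-\psi_0),\qquad F(s)=(1-e^{-\Lambda s})/\Lambda .
\]
Since $F''=-\Lambda F'$, this is a barrier once $\Lambda$ is large in terms of $\psi_0$. There are $c_2,C_2>0$, independent of $\Gamma$, such that
\[
G^0\ge c_2\Gamma\text{ on }B,\qquad G^0\ge-C_2\text{ on }\Omega,\qquad G^0\le0\text{ on }B''.
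\]
Propositions \ref{barrier} and \ref{real}, together with Caccioppoli's inequality, provide triples arbitrarily close to the given one and solutions with
\[
\|u\|_{L^2(B'')}\ge ce^{-2\tau},\qquad\|u\|_{L^2(B)}\le Ce^{(2-c_2\Gamma)\tau},\qquad\|u\|_{L^2(\Omega)}\le Ce^{(2+C_2)\tau}.
\]
If $c_2\Gamma>j(C_2+4)$, then \eqref{fail} holds for large $\tau$.

The set $\mathscr X$ is open in a Fr\'echet space, so $\bigcap_j\mathscr O_j$ is nonempty by Baire's theorem. Any triple in it proves Theorem \ref{T3} for $n=3$. For $n>3$, add variables on which nothing depends, and extend $A_\pm^0$ by an identity block. The ball $B'$ contains the product of $B''$ with a small cube, so \eqref{fail} again rules out a H\"older estimate.\qed

\section{Consequences of Theorem \ref{T1}}\label{CONS}

Assume that $\Sigma$ is $C^{1,\mathrm{Dini}}$, and keep the notation of Theorem \ref{T1}.

\subsection{Global propagation of smallness}

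\begin{cor}[cf.\ {\cite[Theorem 5.3]{ARRV}}]
Let $\Omega$ be a connected Lipschitz domain, and let $\|u\|_{H^1(\Omega)}+\epsilon\le E_1$. Then
\[
\|u\|_{L^2(\Omega)}\le CE_1\big(1+\log(E_1/\eta)\big)^{-\alpha},
\]
where $C,\alpha>0$ depend on the data, $\Omega$ and $h$.
\end{cor}

\begin{proof}
For small $s$, any point of $\Omega_s=\{X\in\Omega:\dist(X,\pr\Omega)>s\}$ is joined to $X_0$ by a chain of $O(\log(1/s))$ balls to which Theorem \ref{three} applies. Hence $\|u\|_{L^2(\Omega_s)}\le Cs^{-n/2}E_1(\eta/E_1)^{cs^k}$. By Sobolev's inequality, $\|u\|_{L^2(\Omega\setminus\Omega_s)}\le Cs^{c}E_1$. Take for $s$ a small multiple of $(1+\log(E_1/\eta))^{-1/(2k)}$.
\end{proof}

\subsection{Propagation of smallness from a set of positive measure}

In \cite{CW} the estimate from a measurable set is logarithmic. The theorem of Logunov and Malinnikova \cite{LM} gives a H\"older estimate. It states that if $\nabla\cdot(A\nabla u)=0$ in $B_{4r}$ with $A$ Lipschitz, and $S\subset B_r$ has positive measure, then
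\[
\sup_{B_r}|u|\le C\big(\sup_S|u|\big)^\delta\big(\sup_{B_{2r}}|u|\big)^{1-\delta},
\]
with $C,\delta$ depending on $n$, the bounds on $A$, $r$, and a lower bound for $|S|$.

\begin{cor}
Let $\nabla\cdot(A\nabla u)=0$ in $\Omega$, and let $S\subset D$ have positive measure. Then
\[
\|u\|_{L^2(D)}\le C\|u\|_{L^2(S)}^\delta\|u\|_{L^2(\Omega)}^{1-\delta},
\]
where $C>0$ and $\delta\in(0,1)$ depend on the data, $|\Omega|$, $h$ and $|S|$.
\end{cor}

\begin{proof}
The points of $D$ within distance $s$ of $\Sigma$ form a set of measure at most $Cs$. So there is a ball $B_r(Y)$, with $r\ge c$ and $B_{4r}(Y)\subset\Omega\setminus\Sigma$, such that $|S\cap B_r(Y)|\ge c$. By Chebyshev's inequality, $|u|\le C\|u\|_{L^2(S)}$ on at least half of $S\cap B_r(Y)$. Apply the theorem just quoted, and then Theorem \ref{T1} to the domain $D\cup B_r(Y)$.
\end{proof}

\end{document}
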